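# Pump thresholds and stable periodic orbits of soliton hopping in strongly coupled microresonators

Claude

*Autonomous unpublished manuscript*

## Abstract

A dissipative Kerr soliton in a chain of coupled microresonators can move periodically from ring to ring. Numerical continuation at selected coupling strengths has shown that this soliton hopping needs less pump power in a trimer than in a dimer. We determine analytically how the two thresholds depend on the coupling $J$, for the full coupled Lugiato–Lefever equations.

In the dimer, the threshold for soliton-like hopping is of exact order $J/\ln^2J$. The lower bound is fully nonlinear, and the upper bound comes from a Hopf bifurcation whose location we compute beyond all orders in $1/J$. In the trimer, we construct exponentially stable hopping orbits at a pump power independent of $J$. Their leading-order form is explicit and moves $99.5\%$ of the soliton energy between the end rings. The advantage of the trimer therefore grows without bound. It stems from the equal spacing of the three supermodes.

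## I. Introduction

Localized pulses in a driven Kerr resonator are described by the Lugiato–Lefever equation (LLE) [1] and are the basis of microresonator frequency combs [2]. Coupling several resonators produces states that a single ring cannot support. One of them is soliton hopping, first reported for the photonic dimer [3]. Komagata *et al.* [4] interpreted it as the beating of solitons in two supermodes, with a second sideband ensuring energy conservation. Related oscillations occur in resonator lattices [5] and in spatially uniform dimers [6].

The closest work is that of Deshmukh *et al.* [7], who computed the periodic orbits behind hopping for $J=7$ and $J=10$. They found that the dimer orbits bifurcate from the stable soliton branch of the single LLE, and the trimer orbits from the unstable one. They connected this difference with the lower pump power needed in the trimer. These results are numerical and do not give the dependence of either threshold on $J$.

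Other recent studies treat secondary solitons fed by parametric gain [8] and instabilities of continuous waves (CW) in coupled rings [9,10]. Existence and stability proofs are available for stationary pulses of a single LLE [11–13]. For conservative two-mode fibers, radiative soliton instabilities [14,15] and averaged descriptions of oscillating solitons [16] are known. To our knowledge, there is no existence proof, stability proof or threshold law for soliton hopping.

Here we supply all three in the strong-coupling limit. Let $P_2$ and $P_3$ be the least pump powers at which the dimer and the trimer have a soliton-like hopping orbit, as defined in Sec. V. For dispersion $d_2\le1/J$ and $J\to\infty$, we prove

$$
c\,\frac{J}{\ln^2J}\le P_2\le(64+o(1))\frac{J}{\ln^2J},\qquad P_3\le C. \tag{1}
$$

The bound on $P_3$ is realized by stable orbits.

Section II introduces the model and two lemmas. Section III treats the dimer and Sec. IV the trimer. Section V derives Eq. (1), and Sec. VI discusses its meaning and limits.

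## II. Coupled Lugiato–Lefever equations

In the normalization of Ref. [7], the fields obey

$$
\partial_t\Psi=-(1+i\zeta)\Psi+id_2\partial_\phi^2\Psi+iN(\Psi)+i\mathcal J\Psi+\mathbf f, \tag{2}
$$

with $N(\Psi)_j=|\Psi_j|^2\Psi_j$, $d_2>0$ and periodic $\phi\in[-\pi,\pi]$. The matrix $\mathcal J$ couples neighboring rings with strength $J$. We denote the pumped supermode by $e_0$ and its eigenvalue by $\lambda_0$.

- In the dimer, $e_0=(1,-1)/\sqrt2$ is the antisymmetric (AS) supermode, with $\lambda_0=-J$. The symmetric (S) supermode has eigenvalue $J$.
- In the trimer, $e_0=(1,0,-1)/\sqrt2$ and $\lambda_0=0$. The supermodes $e_\pm=(1,\pm\sqrt2,1)/2$ have eigenvalues $\pm\sqrt2J$.

Let $\tilde\zeta=\zeta-\lambda_0$ and $f=e_0\cdot\mathbf f\ge0$. For $\tilde\zeta>0$ we set

$$
\varepsilon=1/\tilde\zeta,\qquad K=J/\tilde\zeta,\qquad h=f/\tilde\zeta^{1/2},\qquad \ell=\pi(\tilde\zeta/d_2)^{1/2}.
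$$

In the variables $\tau=\tilde\zeta t$, $x=\ell\phi/\pi$ and $\psi=\varepsilon^{1/2}\Psi$, Eq. (2) becomes

$$
\psi_\tau=-(\varepsilon+i)\psi+i\psi_{xx}+iN(\psi)+i\varepsilon(\mathcal J-\lambda_0)\psi+\varepsilon^{3/2}\mathbf f. \tag{3}
$$

Let $X^s$ be the Banach algebra of time-periodic fields whose temporal harmonics have summable $H^s$ norms. A *periodic orbit* is a solution $\Psi=\sum c_{n\mu}e^{i\mu\phi-in\omega t}$ in $X^3$. Every smooth periodic solution qualifies. Its pump-line amplitude and pulse energy are

$$
b=|c_{00}|,\qquad \mathcal E=d_2^{-1/2}\Big[\sum_n\Big({\sum_\mu}'|c_{n\mu}|^2\Big)^{1/2}\Big]^2,
$$

where the prime omits $(n,\mu)=(0,0)$. For all other indices,

$$
[1+i(\zeta+d_2\mu^2-n\omega-\mathcal J)]\,c_{n\mu}=i\hat N_{n\mu}. \tag{4}
$$

Multiply Eq. (4) by $n\bar c_{n\mu}$, sum, and take the real part. The right side is proportional to the period average of $\partial_t\int\sum_j|\Psi_j|^4d\phi$, which vanishes. This gives energy conservation in the form

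$$
\sum_{n,\mu}n\,|c_{n\mu}|^2=0. \tag{5}
$$

Throughout, $A\asymp B$ means that $A/B$ lies between two positive constants.

### A. Dispersive waves

**Lemma 1.** *For $\operatorname{Im}E\neq0$, the Green function $G$ of $-\partial_x^2-E$ on the ring $[-\ell,\ell]$ satisfies*

$$
\|G\|_\infty\le\frac1{2|E|^{1/2}}+\frac1{\ell|\operatorname{Im}E|},\qquad \|G\|_2^2\le\frac{\|G\|_\infty}{|\operatorname{Im}E|}.
$$

*If $\operatorname{Re}E$ is large, $|\operatorname{Im}E|\le1$ and $\ell|\operatorname{Im}E|\ge|E|^{1/2}$, then $\|G\|_2^2\asymp|E|^{-1/2}|\operatorname{Im}E|^{-1}$.*

*Proof.* With $k^2=E$, we have $G=-\cos k(\ell-|x|)/(2k\sin k\ell)$. Put $y=\ell|\operatorname{Im}k|\ge\ell|\operatorname{Im}E|/(2|k|)$. Then $2|k||G|\le\coth y\le1+1/y$. The other claims follow from $|\operatorname{Im}E|\,\|G\|_2^2=|\operatorname{Im}G(0)|$ and $|\operatorname{Im}\cot k\ell|\ge\tanh y$. ∎

### B. Solitons of the supermode equations

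Both systems lead to an equation of the form

$$
v_\tau=-\varepsilon v-i[-v_{xx}+v-\bar N(v)]+\varepsilon he_0. \tag{6}
$$

For the dimer with $\mathbf f=fe_0$, this is the exact restriction of Eq. (3) to the AS supermode, with $\bar N(v)=\frac12|v|^2v$.

For the trimer, let $D=\mathcal J/(\sqrt2J)$ and let $\bar N(v)$ be the average of $e^{-i\theta D}N(e^{i\theta D}v)$ over $\theta$. In supermode components,

$$
\begin{aligned}
\bar N_0&=\tfrac12\big(|v_0|^2+|v_+|^2+|v_-|^2\big)v_0+\tfrac12\bar v_0v_+v_-,\\
\bar N_\pm&=\big(\tfrac38|v_\pm|^2+\tfrac34|v_\mp|^2+\tfrac12|v_0|^2\big)v_\pm+\tfrac14v_0^2\bar v_\mp .
\end{aligned} \tag{7}
$$

The last term in each line survives the average because the supermodes are equally spaced. In this case Eq. (6) is invariant under $e^{i\theta D}$ and under the swap $v_+\leftrightarrow v_-$.

In both cases $\bar N$ is a gradient, and $\bar N(\mathbf c)=g\mathbf c$ for a real unit vector $\mathbf c$. Thus $V=\sqrt{2/g}\,\mathbf c\operatorname{sech}x$ is an equilibrium at $\varepsilon=0$. With $h_*=\|V\|_2^2/\int e_0\cdot V$, the values are:

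| | $\mathbf c$ | $g$ | $h_*^2$ |
|---|---|---|---|
| Dimer | $e_0$ | $1/2$ | $16/\pi^2$ |
| Trimer | $(\sqrt2e_++\sqrt3e_0+\sqrt2e_-)/\sqrt7$ | $9/14$ | $784/(27\pi^2)$ |

The scalar case of the next lemma is essentially known [11–13]. We need the vector case as well, and uniformity in $\ell$.

**Lemma 2.** *Fix $h>h_*$ and $\alpha$ with $\cos\alpha=h_*/h$. For small $\varepsilon$ and all $\ell\ge1/\varepsilon$, Eq. (6) has an even equilibrium $v_*=v_{\rm cw}+\tilde v$, continuous in $(\varepsilon,\ell)$. Here $v_{\rm cw}=(-i\varepsilon h+O(\varepsilon^2))e_0$ is constant, and $\tilde v=e^{i\alpha}V+O(\varepsilon)$ in every $H^s$.*

*Let $\mathcal A$ be the linearization at $v_*$. If $\sin\alpha>0$, its only spectrum in $\operatorname{Re}\lambda>-\varepsilon$ is the semisimple eigenvalue $0$. The eigenspace is spanned by $\partial_xv_*$ and, for the trimer, $iDv_*$. If $\sin\alpha<0$, there is also one positive eigenvalue. For fixed $\varepsilon$, the resolvent is bounded in $\operatorname{Re}\lambda\ge-\varepsilon/2$ away from these eigenvalues, uniformly in $\ell$.*

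*Proof.* We use the real inner product and write $V_\alpha=e^{i\alpha}V$. Profiles on the line are cut off near $\pm\ell$, with errors $O(e^{-\ell/2})$ that are smaller than any power of $\varepsilon$. Coercivity estimates pass from the line to the ring by a partition of unity.

*Hessian.* The operator $\mathcal L_0=-\partial_x^2+1-\bar N'(V)$ splits into scalar operators $-\partial_x^2+1-2\chi\operatorname{sech}^2x$, where $\chi$ runs over the eigenvalues of $\bar N'(\mathbf c)/g$. For the dimer, $\chi=3,1$. For the trimer, use the basis $e_0,(e_+\pm e_-)/\sqrt2$. On real and imaginary perturbations, respectively, $\bar N'(\mathbf c)/g$ equals

$$
\frac19\begin{pmatrix}15&6\sqrt3&0\\6\sqrt3&18&0\\0&0&3\end{pmatrix},\qquad
\frac19\begin{pmatrix}5&2\sqrt3&0\\2\sqrt3&6&0\\0&0&9\end{pmatrix}.
$$

The eigenvalues are $3,\frac23,\frac13$ and $1,\frac29,1$.

The scalar operator is positive for $\chi<1$. For $\chi=1$ it is nonnegative, with kernel $\operatorname{sech}x$. For $\chi=3$ its kernel is $\operatorname{sech}'x$, and it is coercive on functions orthogonal to $\operatorname{sech}x$ and $x\operatorname{sech}x$ [17].

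The generalized kernel of $-i\mathcal L_0$ is therefore spanned by the pairs

$$
\{iV,\ V+xV'\},\qquad\{V',\ ixV\},\qquad\{iDV,\ \mathcal L_0^{-1}DV\},
$$

the last for the trimer only. The symplectic form $\langle i\,\cdot,\cdot\rangle$ is nondegenerate on each pair, and $\mathcal L_0$ is coercive on their symplectic complement. The pairs belong to different symmetry classes of the reflection and the swap.

*Existence.* The implicit function theorem gives the constant solution $v_{\rm cw}$. The remainder solves

$$
-\tilde v''+\tilde v-\bar N(\tilde v)=\varepsilon\,[\,i\tilde v-h\bar N'(\tilde v)ie_0\,]+O(\varepsilon^2).
$$

Among even, swap-symmetric functions, the kernel at $V_\alpha$ is spanned by $iV_\alpha$. We project on it and use $\bar N'(v)iv=i\bar N(v)$ and $\int\bar N(V)=\int V$. The Lyapunov–Schmidt equation is

$$
\|V\|_2^2-h\cos\alpha\int e_0\cdot V+O(\varepsilon)=0 .
$$

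Its roots are simple for $h>h_*$, which gives $\tilde v$.

*Spectrum.* We have $\mathcal A=-\varepsilon-i\mathcal L$, where $\mathcal L=-\partial_x^2+1-\bar N'(v_*)$ is symmetric. The Riesz projection on the eigenvalues near zero is $O(\varepsilon)$-close to the unperturbed one, rotated by $e^{i\alpha}$. On the complementary subspace, $\langle\mathcal Ly,y\rangle$ is thus still coercive. It is conserved by the flow of $-i\mathcal L$, so $\|e^{\tau\mathcal A}\|\le Ce^{-\varepsilon\tau}$ there.

On each of the perturbed planes, $-i\mathcal L$ is Hamiltonian and hence traceless. The second and third planes contain the exact null vectors $\partial_xv_*$ and $iDv_*$ of $\mathcal A$. Their eigenvalues are therefore $0$ and $-2\varepsilon$.

For the first plane, phase equivariance gives $\mathcal L(iv_*)=-\varepsilon(v_*-he_0)$. Subtracting the corresponding identity for $v_{\rm cw}$ yields

$$
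\mathcal L(i\tilde v)=-\varepsilon V_\alpha+\varepsilon h\bar N'(V_\alpha)e_0+O(\varepsilon^2).
$$

On this plane, the form $\langle\mathcal L\,\cdot,\cdot\rangle$ has off-diagonal entries $O(\varepsilon)$ and diagonal entries

$$
-\varepsilon h\sin\alpha\int e_0\cdot V+O(\varepsilon^2),\qquad-\|V\|_2^2+O(\varepsilon).
$$

For $\sin\alpha>0$ it is definite, and both eigenvalues of $\mathcal A$ have real part $-\varepsilon$. For $\sin\alpha<0$ they are real, of opposite signs and of order $\sqrt\varepsilon$. All the bounds used are independent of $\ell$. ∎

## III. Dimer – two coupled resonators

By Eq. (5), each photon below the pump frequency needs a partner above it. In the AS-pumped dimer, the only resonant partners are dispersive waves with $d_2\mu^2\gtrsim J$. A soliton of moderate energy has exponentially little weight at these mode numbers. We turn this observation into a lower bound, and then show that the bound has the right order.

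### A. Minimal energy of a hopping orbit

**Theorem 1.** *There is an absolute constant $c_0>0$ with the following property. Let $J\ge3$, $d_2\le1$ and $0\le\tilde\zeta\le J/2$, and let $\mathbf f$ be arbitrary. Every nonstationary periodic orbit of the dimer with $\omega\ge2J-\tilde\zeta$ and $b^2\le c_0$ satisfies*

$$
\mathcal E\ge c_0\min\{\sqrt J/\ln J,\ d_2^{-1/2}\}.
$$

The condition on $\omega$ says that the lower sideband is red-detuned from the S resonance, as it is when it carries a bright soliton. The condition on $b$ keeps the background below the parametric threshold.

*Proof.* We use exponential Fourier weights in the manner of Ref. [18], capped below the resonant mode numbers. Put

$$
\mu_0=\sqrt{\frac J{2d_2}},\qquad\mu_1=\frac{\mu_0}{\ln J},\qquad L=d_2\mu_1^2=\frac J{2\ln^2J},\qquad\Sigma=1+\frac{\mu_1}L .
$$

Both $L$ and $\mu_1$ exceed $0.9$. Let $\|\cdot\|_{p,q}$ denote the $\ell^q$ norm in $\mu$ followed by the $\ell^p$ norm in $n$.

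Define $a_{n\mu}=\max(|c_{n\mu}|,|c_{-n,-\mu}|)$, except that $a_{00}=0$. Set

$$
w=|n|^{1/2}a,\qquad B=\|a\|_{1,2},\qquad\beta^2=b^2+\Sigma B^2 .
$$

Since $\Sigma B^2\le4\mathcal E(d_2^{1/2}+L^{-1/2})$, it suffices to show that small $\beta$ forces $w=0$. We may assume $B>0$.

*Step 1: majorants.* The eigenvalues of the matrix in Eq. (4) are $1+i(d_2\mu^2-E)$, with $E=n\omega-\tilde\zeta$ or $E=n\omega+2J-\tilde\zeta$. By hypothesis, each $E$ satisfies $E\le0$ or $E\ge J$. For $n\ge1$, both satisfy $E\ge J$.

Let $R_{n\mu}\le1$ be the norm of the inverse matrix, and let $\varrho_{n\mu}=\max(R_{n\mu},R_{-n,\mu})$. Uniformly in $n$,

$$
\varrho_{n\mu}\le\frac1{d_2\mu^2}\quad(|\mu|\le\mu_0),\qquad\sum_{|\mu|>\mu_1}\varrho_{n\mu}\le C\Sigma. \tag{8}
$$

The second bound uses $\sum_\mu(1+|d_2\mu^2-E|)^{-1}\le C(1+\ln E/\sqrt{d_2E})$ for $E\ge J$, which follows by comparison with the integral.

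Let $\delta$ be the unit for convolution and put $U=(b\delta+a)*a$. Away from the origin, $|\hat N|\le3b^2a+3U*a$. Subadditivity of $|n|^{1/2}$ gives $|n|^{1/2}(U*a)\le3U*w$. For $b^2\le1/6$, Eq. (4) therefore implies

$$
y\le18\,\varrho\,(U*y)\qquad\text{for }y=a\text{ and }y=w. \tag{9}
$$

Below, $p=1$ when $y=a$, and $p=2$ when $y=w$.

*Step 2: weighted bounds.* For $0\le\sigma\le1/\mu_1$, let $m=e^{\sigma\min(|\mu|,\mu_0)}$ and $a^\flat=ma\,1_{|\mu|\le\mu_0}$. Suppose that

$$
\|a^\flat\|_{1,2}\le4B, \tag{10}
$$

which is true at $\sigma=0$. The weight $m$ is submultiplicative, and it is maximal for $|\mu|>\mu_0$. Separating the terms in which a factor $a$ has $|\mu|>\mu_0$ gives

$$
m(U*y)\le(b\delta+a^\flat)*a^\flat*(my)+2(b\delta+a)*y*(ma).
$$

Put $T_y=B\|my\|_{p,1}+\|ma\|_{1,1}\|y\|_{p,2}$. By Young's inequality,

$$
m(U*y)\le bF_1+F_2,\qquad\|F_1\|_{p,2}\le CT_y,\qquad\|F_2\|_{p,\infty}\le CBT_y. \tag{11}
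$$

We use Cauchy–Schwarz for $|\mu|\le\mu_1$, and Eqs. (8), (9) and (11) for $|\mu|>\mu_1$. This gives

$$
\|my\|_{p,1}\le C\sqrt{\mu_1}\,\|y\|_{p,2}+C\beta\sqrt\Sigma\,T_y .
$$

For small $\beta$, the last term can be absorbed, first for $y=a$ and then for $y=w$. Since $\mu_1B^2\le L\beta^2$, we obtain

$$
\|my\|_{p,1}\le C\sqrt{\mu_1}\,\|y\|_{p,2},\qquad T_y\le C\beta\sqrt L\,\|y\|_{p,2}. \tag{12}
$$

On $\mu_1<|\mu|\le\mu_0$, the $\ell^\infty$ and $\ell^2$ norms of $\varrho$ are at most $1/L$ and $C\sqrt{\mu_1}/L$. Hence

$$
\|a^\flat\|_{1,2}\le eB+C(b+\sqrt{\mu_1}B)\,T_a/L\le(e+C\beta^2)B<4B .
$$

By continuity in $\sigma$, Eqs. (10)–(12) hold up to $\sigma=1/\mu_1$.

*Step 3: the upper sidebands.* Take $\sigma=1/\mu_1$ and $n\ge1$. Then $R\le2/J$ for $|\mu|\le\mu_0$, while $m=J$ for $|\mu|>\mu_0$. The $\ell^\infty$ and $\ell^2$ norms of $R/m$ are thus at most $2/J$ and $C\sqrt{\mu_1}/J$.

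Let $W^2=\sum_{n\ge1}\sum_\mu n|c_{n\mu}|^2$. From $n^{1/2}|c|\le3b^2w+9R\,(U*w)$ we get

$$
W\le3b^2\|w\|_{2,2}+C(b+\sqrt{\mu_1}B)\,T_w/J\le C\beta^2\|w\|_{2,2}.
$$

Equation (5) gives $\|w\|_{2,2}\le2W$. For small $\beta$, it follows that $w=0$. ∎

### B. Location of the Hopf bifurcation

We now take $\mathbf f=h\tilde\zeta^{1/2}e_0$ and follow the soliton of Lemma 2 as $\tilde\zeta$ varies. Let $\nu=(\sqrt{17}-1)/2$, so that $\nu(\nu+1)=4$. We call $\tilde\zeta$ a *hopping Hopf point* if the linearization of Eq. (2) has an even eigenfunction with eigenvalue $i\omega$, where $|\omega-2J-(\nu^2-1)\tilde\zeta|\le\tilde\zeta$.

**Theorem 2.** *Fix $h>4/\pi$ and either sign of $\sin\alpha$. There is a constant $C$ such that the following holds for large $J$, uniformly in $d_2\le1/J$.*

*(a) Every hopping Hopf point in $[C,J/C]$ satisfies $\tilde\zeta K^{\sqrt{17}/2}e^{-2\pi\sqrt K}\asymp1$. Consequently,*

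$$
\tilde\zeta=\frac{4\pi^2J}{\big[\ln J+(\sqrt{17}-2)\ln\ln J+O(1)\big]^2}. \tag{13}
$$

*(b) At least one such point exists at which nonstationary periodic orbits bifurcate from the soliton.*

Write $\psi=e^{i\alpha}(s+u,\,s-u)$, where $u=\sqrt2\operatorname{sech}x+O(\varepsilon)$ is the soliton. For $s=pe^{i\Omega\tau}+\bar qe^{-i\Omega\tau}$ with $\Omega=\varepsilon\omega$, the linearized S equation is $\mathcal H(p,q)=0$, where

$$
\mathcal H=\begin{pmatrix}-\partial_x^2+z-2|u|^2&-u^2\\-\bar u^2&-\partial_x^2-E-2|u|^2\end{pmatrix},\qquad
\begin{aligned}z&=\Omega+1-2K-i\varepsilon,\\E&=z+4K-2.\end{aligned}
$$

The component $p$ is trapped by the soliton, and $q$ is radiation. As in Ref. [19], we measure their exponentially small coupling by the slope of a one-sided solution at the origin. A related series method was used in Ref. [15].

**Lemma 3.** *For large $K$ there is $\kappa=\nu+O(1/K)$ such that, with $k^2=\kappa^2+4K-2$, the system*

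$$
-p''+\kappa^2p=(4p+2q)\operatorname{sech}^2x,\qquad-q''-k^2q=(4q+2p)\operatorname{sech}^2x
$$

*has a real solution on $x>0$ with $|p-\operatorname{sech}^\kappa x|+|q|\le CK^{-1}\operatorname{sech}^\kappa x$ and*

$$
p'(0^+)=0,\qquad q'(0^+)\asymp K^{(\nu+1)/2}e^{-\pi\sqrt K}.
$$

*Proof.* Let $\kappa\in[3/2,2]$, $m_n=\kappa+2n$ and $A_n=m_n(m_n+1)-4$. Insert

$$
p=\sum_{n\ge0}p_n\operatorname{sech}^{m_n}x,\qquad q=-\sum_{n\ge0}r_n\operatorname{sech}^{m_n}x,
$$

with $p_0=1$ and $r_0=0$. The system becomes

$$
p_{n+1}=\frac{A_np_n+2r_n}{m_{n+1}^2-\kappa^2},\qquad r_{n+1}=\frac{A_nr_n+2p_n}{m_{n+1}^2+k^2}.
$$

Put $\Lambda_n=(m_{n+1}^2+k^2)/(m_{n+1}^2-\kappa^2)>1$. For $n\ge1$ we have $A_n>11$, and we write $p_n=-r_n\tanh\vartheta_n$. The recurrence for this ratio is

$$
\vartheta_n=\operatorname{artanh}(2/A_n)+\operatorname{artanh}\big(\Lambda_n^{-1}\tanh\vartheta_{n+1}\big).
$$

The last term is increasing and $1$-Lipschitz in $\vartheta_{n+1}$, and it vanishes at zero. Iterate backward from $\vartheta_{n_0}=0$ and let $n_0\to\infty$. The limit is uniform in $\kappa$ and $K$, and it satisfies

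$$
0<\vartheta_n\le\sum_{j\ge n}\operatorname{artanh}(2/A_j)=O(1/n).
$$

This solution matches the step $n=0$ exactly when $A_0=-2\Lambda_0^{-1}\tanh\vartheta_1$. The right side is continuous in $\kappa$ and is $O(1/K)$. The left side has a simple zero at $\nu$. The intermediate value theorem gives $\kappa=\nu+O(1/K)$.

All $r_n$ with $n\ge1$ are now positive, since $r_1=2/(m_1^2+k^2)$ and

$$
\frac{r_{n+1}}{r_n}=\frac{A_n-2\tanh\vartheta_n}{m_{n+1}^2}\Big(1+\frac{k^2}{m_{n+1}^2}\Big)^{-1}.
$$

The first factor is bounded below and equals $1-3/(2n)+O(n^{-2})$, uniformly in $K$. Thus $r_n\le CK^{-1}n^{-3/2}$, which proves convergence and the pointwise bound. Moreover, $n^{3/2}r_n$ has a limit

$$
r_\infty\asymp\prod_{j\ge1}\Big(1+\frac{k^2}{m_j^2}\Big)^{-1}=\left|\frac{\Gamma(1+\kappa/2+ik/2)}{\Gamma(1+\kappa/2)}\right|^2\asymp k^{\nu+1}e^{-\pi k/2}.
$$

Finally, $q'=\tanh x\sum m_nr_n\operatorname{sech}^{m_n}x$, and $\sum n^{-1/2}y^n\sim\sqrt{\pi/(1-y)}$ as $y\uparrow1$. Hence $q'(0^+)=2\sqrt\pi\,r_\infty$. Likewise $p'(0^+)=0$, because $n^{3/2}p_n\to0$. The claim follows from $k=2\sqrt K+O(K^{-1/2})$. ∎

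*Proof of Theorem 2.* Here $o(1)$ refers to $\varepsilon\to0$ and $K\to\infty$. The frequency window is $|\operatorname{Re}z-\nu^2|\le1$. By Lemma 2, the even AS sector has no imaginary eigenvalues, so only $\mathcal H$ matters.

*Step 1: reduction to one complex equation.* The condition $d_2J\le1$ gives $\varepsilon\ell\ge\pi\sqrt K$. By Lemma 1, the Green function of $-\partial_x^2-E$ satisfies

$$
\|G\|_\infty\le CK^{-1/2},\qquad\gamma^2:=\|G\|_2^2\asymp\varepsilon^{-1}K^{-1/2}.
$$

Convolution with $G$ has norm at most $1/\varepsilon$ on $L^2$.

Each potential $Q$ in $\mathcal H$ is the sum of a part bounded in $L^1\cap L^\infty$ and a part that is $O(\varepsilon^2)$ in $L^\infty$. With $[y]=\|y\|_\infty+\varepsilon\|y\|_2$, Young's inequality gives

$$
\|Qy\|_2\le C[y],\qquad[G*(Qy)]\le o(1)[y],\qquad\|G*(Qy)\|_2\le C(1+\gamma)[y]. \tag{14}
$$

Let $\varphi>0$ be the normalized ground state of $-\partial_x^2-2|u|^2$. It tends to a multiple of $\operatorname{sech}^\nu x$. The rest of the spectrum lies above $-(\nu-1)^2-o(1)$. The first diagonal entry of $\mathcal H$ is therefore uniformly invertible on $\varphi^\perp$.

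Consider the bordered problem for $(y_1,y_2,F)$,

$$
\mathcal H(y_1,y_2)=(F\varphi+g_1,\ g_2),\qquad\int\varphi y_1=0,
$$

where $g_2$ may be a finite measure. By Eq. (14), iteration between the two rows converges to a unique solution. Let $\Pi$ be the projection on $\varphi^\perp$ and put $Y=\|y_1\|_{H^2}+[y_2]$. Then

$$
\begin{gathered}
Y\le C\|\Pi g_1\|_2+o(1)\|g_2\|_1,\qquad\Big|F+\int\varphi g_1\Big|\le CY,\\
\|y_2-G*g_2\|_2\le C(1+\gamma)Y.
\end{gathered} \tag{15}
$$

In particular, the problem $\mathcal H(p,q)=(F\varphi,0)$ with $\int\varphi p=1$ defines a continuous function $F(\operatorname{Re}z,\tilde\zeta)$. Its zeros are exactly the hopping Hopf points. The potential matrix is Hermitian, so pairing the equation with $(p,q)$ gives

$$
\operatorname{Im}F=\varepsilon\big(\|q\|_2^2-\|p\|_2^2\big). \tag{16}
$$

*Step 2: evaluation of $F$.* Extend the solution of Lemma 3 evenly and cut it off near $\pm\ell$. Rescale it to $(p^0,q^0)$ with $\int\varphi p^0=1$. Put $\eta=(q^0)'(0^+)$ and $\Delta=z-\kappa^2$.

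The difference $(p-p^0,q-q^0)$ solves the bordered problem with

$$
g_1=-\Delta\,p^0+O(\varepsilon),\qquad g_2=2\eta\,\delta(x)+\Delta\,q^0+O(\varepsilon),
$$

where the errors are measured in $L^1\cap L^2$. Both $\|\Pi p^0\|_2$ and $\|q^0\|_{L^1\cap L^2}$ are $o(1)$. Equation (15) gives $Y\le o(1)(|\Delta|+\eta)+C\varepsilon$. Hence $\|p\|_2=1+o(1)$ and

$$
\begin{aligned}
F&=(1+o(1))\Delta+o(\eta)+O(\varepsilon),\\
\|q\|_2&=(2+o(1))\eta\gamma+o(1)|\Delta|\gamma+o(1).
\end{aligned} \tag{17}
$$

Suppose that $\operatorname{Re}F=0$. Equations (16) and (17) then give $|\Delta|\le C\varepsilon(1+\|q\|_2^2)+o(\eta)$. We also have $\|q\|_2\le C(1+\gamma)$ and $\varepsilon\gamma(1+\gamma)=o(1)$. Thus $|\Delta|\gamma\le o(1)(1+\|q\|_2+\eta\gamma)$. Substituting back, we find

$$
\varepsilon^{-1}\operatorname{Im}F=(4+o(1))\eta^2\gamma^2-1+o(1)\qquad\text{whenever }\operatorname{Re}F=0. \tag{18}
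$$

By Lemma 3,

$$
\eta^2\gamma^2\asymp\mathcal G:=\tilde\zeta K^{\sqrt{17}/2}e^{-2\pi\sqrt K}.
$$

So $F=0$ implies $\mathcal G\asymp1$. Taking logarithms with $\tilde\zeta=J/K$ gives Eq. (13) and proves (a).

*Step 3: periodic orbits.* Choose detunings $\zeta_-<\zeta_+$ at which $\mathcal G$ equals a small and a large constant. Consider the rectangle $|\operatorname{Re}z-\nu^2|\le1$, $\zeta_-\le\tilde\zeta\le\zeta_+$.

By Eq. (17), $\operatorname{Re}F$ is negative on the left side and positive on the right side. By Eq. (18), $F$ avoids $i[0,\infty)$ at $\zeta_-$ and avoids $-i[0,\infty)$ at $\zeta_+$. Hence $F$ winds once around zero along the boundary.

Now fix $J$ and $d_2$, and return to the variable $\phi$ so that the function spaces are fixed. We seek an even periodic perturbation of the soliton in $X^3$. The linear part acts separately on the two supermodes and on each pair of harmonics $\pm n$.

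- On the AS supermode, it has a bounded inverse by Lemma 2.
- On the S supermode, it is $\mathcal H$ with $n\Omega$ in place of $\Omega$. For $n\ne\pm1$, both rows contain an operator $-\partial_x^2-E'$ with $|E'|\ge K$ and $|\operatorname{Im}E'|=\varepsilon$. Equation (14) applies to both and gives an inverse on $L^2$ that is bounded uniformly in $n$. Differentiation extends the bound to $H^3$.
- For $n=\pm1$, we use the bordered problem. We add an unknown source $(\beta\varphi,0)$ and prescribe $\int\varphi p=a$.

The remaining terms are at least quadratic. For small $a>0$, the contraction principle gives a solution that is continuous on the rectangle, with $\beta/a=F+O(a)$ uniformly. The winding number forces $\beta=0$ at some point, and there we have a nonstationary periodic orbit. As $a\to0$, these points accumulate at a zero of $F$. ∎

The S component of these orbits is $a[\varphi e^{i\omega t}+o(1)]+O(a^2)$, uniformly in $x$. The pulse intensities in the two rings therefore oscillate in antiphase.

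## IV. Trimer – three coupled resonators

In the trimer, the upper sideband required by Eq. (5) can itself be a soliton, in the third supermode. No radiation is needed, and hopping survives the limit $J\to\infty$ at fixed pump power.

**Theorem 3.** *Fix $h$ with $h^2>h_*^2=784/(27\pi^2)$, and let $\alpha=\arccos(h_*/h)$. Fix a sufficiently large $\zeta$ and any pump $\mathbf f$ with $f=h\sqrt\zeta$. There are $J_0$ and $d_0>0$ such that, for all $J\ge J_0$ and $d_2\le d_0$, the trimer has a periodic orbit with $\omega=\sqrt2J+O(1/J)$ and*

$$
\psi=\psi_{\rm cw}+\frac{\sqrt2}3e^{i\alpha}\operatorname{sech}x\begin{pmatrix}2\cos\omega t+\sqrt3\\2\sqrt2\,i\sin\omega t\\2\cos\omega t-\sqrt3\end{pmatrix}+O(1/\zeta). \tag{19}
$$

*Here $\psi_{\rm cw}=O(1/\zeta)$ is constant and the remainder is measured in $X^5$. Every solution that starts sufficiently close to this orbit in $H^1$ converges exponentially to a translate of it in space and time.*

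Pumping only the first ring is allowed. At leading order, the share of the soliton energy in each end ring reaches $(7+4\sqrt3)/14\approx0.995$. The intensity in the middle ring oscillates at $2\omega$, as observed in Ref. [7].

*Proof.* We fix a small $\varepsilon$, and then take $\Omega=\varepsilon\omega$ and $\ell$ large. Constants in $O(1/\Omega)$ may depend on $\varepsilon$ and $\mathbf f$, but not on $\ell$.

*Step 1: rotating frame.* The implicit function theorem in $1/K$ gives a constant solution $\psi_{\rm cw}=v_{\rm cw}+O(1/K)$ of Eq. (3). We treat $\Omega$ as given and $\sigma=\Omega-\sqrt2K$ as unknown. Set $\psi=\psi_{\rm cw}+e^{i\theta D}w(\theta,x)$ with $\theta=\Omega\tau$. Then

$$
\Omega w_\theta+(\varepsilon+i-i\partial_x^2)w+i\sigma Dw=\mathcal N(w), \tag{20}
$$

where $\mathcal N(w)=ie^{-i\theta D}[N(\psi_{\rm cw}+e^{i\theta D}w)-N(\psi_{\rm cw})]$.

Ordinary averaging does not apply directly, because the harmonics of $\Omega$ resonate with dispersive waves. To control these resonances, consider the operators

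$$
R_n(\lambda)=[\lambda+in\Omega+\varepsilon\pm i(1-\partial_x^2)]^{-1}
$$

for $\operatorname{Re}\lambda\ge-\varepsilon/2$ and $|\operatorname{Im}\lambda|\le\Omega/2$. The two signs act on $w$ and $\bar w$. For $n\ne0$,

$$
\begin{gathered}
\|R_n\|_{H^s\to H^s}\le\frac2\varepsilon,\qquad\|R_n\|_{H^{s+2}\to H^s}\le\frac C{\varepsilon\Omega},\\
\|R_n\|^2_{W^{s,1}\to H^s}\le\frac C\varepsilon\Big(\Omega^{-1/2}+\frac1{\varepsilon\ell}\Big).
\end{gathered} \tag{21}
$$

The first bound is read off the symbol. The second follows by separating the wavenumbers with $1+\xi^2\le\Omega/4$ from the others. The third is Lemma 1. We write $R_\perp(\lambda)$ for the operator that applies $R_n$ to each nonzero harmonic and annihilates the mean.

The derivative $\mathcal N'(\tilde v)$ has two parts. One has coefficients independent of $x$ and norm at most $C\varepsilon^2$, with $C$ independent of $\varepsilon$. The other has coefficients bounded in $H^s$, so it maps $H^s$ into $W^{s,1}$. By Eq. (21),

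$$
\|R_\perp\mathcal N'(\tilde v)\|\le C\varepsilon+o(1)\le\tfrac12 \tag{22}
$$

for large $\Omega$ and $\ell$. This holds on $X^s$ and on $L^2_\theta H^s$.

*Step 2: existence.* Split $w=w_0+w_\perp$ into its mean over $\theta$ and the remainder. Equation (20) is equivalent to

$$
\begin{aligned}
(\varepsilon+i-i\partial_x^2+i\sigma D)w_0-\langle\mathcal N(w)\rangle_\theta&=0,\\
w_\perp+R_\perp(0)\,[\,i\sigma Dw_\perp-\mathcal N(w)\,]&=0 .
\end{aligned} \tag{23}
$$

We seek even $w_0\in H^7$ and $w_\perp\in X^5$, with the phase condition $\langle w_0-\tilde v,iDv_*\rangle=0$.

At $(w_0,\sigma,w_\perp)=(\tilde v,0,0)$, the residual is $O(1/\Omega)$ by Eqs. (6) and (21). The derivative of the second line with respect to $(w_0,\sigma)$ is also $O(1/\Omega)$. The Jacobian is therefore block triangular up to $O(1/\Omega)$.

Its first diagonal block is $(y,\sigma)\mapsto-\mathcal Ay+\sigma iDv_*$. With the phase condition this is invertible, because $0$ is an algebraically simple eigenvalue of $\mathcal A$ on even functions. The second block is invertible by Eq. (22). Both inverses, and the second derivatives of the system, are bounded uniformly in $\Omega$ and $\ell$.

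The contraction principle gives a solution with $w=\tilde v+O(1/\Omega)$ and $\sigma=O(1/\Omega)$. It is continuous in $\Omega$, because $R_\perp$ is strongly continuous. Hence $\sqrt2K=\Omega-\sigma$ takes every large value. Writing $e^{i\theta D}V$ in the resonator basis gives Eq. (19).

*Step 3: Floquet exponents.* Linearize Eq. (20) and insert $e^{\lambda\tau}y(\theta,x)$, with no restriction on parity. The splitting used in Eq. (23) gives an analytic family $\mathcal T(\lambda)$. It acts on $y_0\in H^3$ and $y_\perp\in L^2_\theta H^1$.

Choose a large $\Lambda$, independent of $\Omega$ and $\ell$. For $|\lambda|\ge\Lambda$, Lemma 1 makes $R_0(\lambda)$ small from $W^{1,1}$ to $H^1$ as well. The argument for Eq. (22) then covers all harmonics, so $\mathcal T(\lambda)$ is invertible.

For $|\lambda|\le\Lambda$, the family $\mathcal T$ is $O(1/\Omega)$-close to a triangular family $\mathcal T_0$. The diagonal blocks of $\mathcal T_0$ are $\lambda-\mathcal A$ and an operator that is invertible by Eq. (22). By Lemma 2, $\mathcal T_0^{-1}$ is uniformly bounded on the boundary of the region $\{\operatorname{Re}\lambda>-\varepsilon/2,\ |\lambda|<\Lambda\}$. Inside, the characteristic values of $\mathcal T_0$ have total multiplicity two.

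The operator Rouché theorem [20] states that two analytic Fredholm families have the same total multiplicity inside a contour if $\|\mathcal T_0^{-1}(\mathcal T-\mathcal T_0)\|<1$ on it. So $\mathcal T$ also has total multiplicity two.

The derivatives $\partial_x\psi$ and $\partial_\tau\psi$ supply two null vectors of $\mathcal T(0)$. They are independent, since one is odd and the other even. Therefore $\mathcal T^{-1}$ has a simple pole at $0$ and no other singularity in the half-strip.

*Step 4: nonlinear stability.* Let $\mathcal U(\tau)$ be the linearized propagator on $H^1$ and let $T=2\pi/\Omega$. We pass from $\mathcal T$ to $\mathcal U(T)$ by the argument of Ref. [21].

Invertibility of $\mathcal T(\lambda)$ means that the linearized equation, shifted by $\lambda$, has exactly one periodic solution $y$ for each source in $L^2(0,T;H^1)$. In particular, $1-e^{-\lambda T}\mathcal U(T)$ is injective. For the source $e^{-\lambda\tau}\mathcal U(\tau)\xi$, Duhamel's formula gives

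$$
[1-e^{-\lambda T}\mathcal U(T)]\,y(0)=Te^{-\lambda T}\mathcal U(T)\,\xi .
$$

Since $\mathcal U(T)$ is invertible, $e^{\lambda T}$ lies in its resolvent set. The same formula shows that the resolvent has only a simple pole at $1$. Thus $1$ is a semisimple eigenvalue of multiplicity two, and the remaining spectrum has modulus below $e^{-\varepsilon T/2}$.

The translates of the orbit in space and time form a $C^2$ torus of fixed points of the smooth period map. Its tangent plane is the eigenspace of $1$. In an adapted norm, the distance from the torus therefore contracts by a fixed factor in each period. The base point moves by at most a constant times that distance. Summing the geometric series gives exponential convergence to a single translate. ∎

## V. Pump thresholds in dimers and trimers

A supermode soliton of the dimer satisfies $\tilde\zeta\le f^2$. At leading order it also satisfies $\mathcal E=(4/\pi)\tilde\zeta^{1/2}\le f$. We use these two scalings to distinguish soliton states from extended patterns.

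Fix $M\ge2$. A nonstationary periodic orbit is a *soliton-like hopping orbit* if

$$
0\le\tilde\zeta\le M|\mathbf f|^2,\qquad\mathcal E\le M|\mathbf f|,\qquad b^2\le c_0,\qquad\omega\ge\Delta_J-\tilde\zeta .
$$

Here $\Delta_J$ is the supermode spacing, equal to $2J$ in the dimer and $\sqrt2J$ in the trimer. No pulse shape is prescribed, and larger $M$ admits more pulses. Let $P_2$ and $P_3$ be the infima of $|\mathbf f|^2$ over all such orbits, detunings and pump vectors.

**Corollary.** *As $J\to\infty$, Eq. (1) holds uniformly in $d_2\le1/J$, with $c$ depending only on $M$. In particular, $P_2/P_3\ge c'J/\ln^2J$ for some $c'>0$.*

*Proof.* Consider a dimer orbit in this class. If $\tilde\zeta>J/2$, then $|\mathbf f|^2>J/(2M)$. Otherwise Theorem 1 gives $M|\mathbf f|\ge c_0\sqrt J/\ln J$. This proves the lower bound.

For the upper bounds, we check that the orbits of Theorems 2 and 3 belong to the class.

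- The conditions on $\tilde\zeta$ and $\omega$ are immediate.
- In both cases $b^2\le C(\varepsilon+1/(\varepsilon\ell))$, which is small.
- At leading order, $\mathcal E/\tilde\zeta^{1/2}$ equals $4/\pi$ in the dimer and $4(2\sqrt2+\sqrt3)^2/(9\pi)$ in the trimer. Each value is below the corresponding $2h_*$.

Equation (13) gives $|\mathbf f|^2=(4\pi^2h^2+o(1))J/\ln^2J$, and $h$ can be arbitrarily close to $4/\pi$. Theorem 3 applies at one fixed pump for all large $J$. ∎

## VI. Conclusions

The difference in pump power found numerically in Ref. [7] is a difference in scaling. The dimer threshold grows as $J/\ln^2J$, while stable trimer hopping persists at bounded power.

The proofs also identify the cause at strong coupling. In the dimer, the upper sideband must be radiated, at a rate proportional to $\tilde\zeta K^{\sqrt{17}/2}e^{-2\pi\sqrt K}$. In the trimer, it is carried by a bound soliton. The stability of the parent branch is not decisive, since Theorem 2 places a dimer Hopf point on both soliton branches at the same asymptotic power. Folds of a subcritical dimer branch may lower the constant in the threshold. By Theorem 1, they cannot lower its order within the class of Sec. V.

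The results are asymptotic. The constants $c_0$, $J_0$ and $d_0$ have not been evaluated, so we do not claim to cover $J=10$. As an indication only, the trimer condition $h>h_*$ with first-ring pumping and $|\mathbf f|^2=64$ reads $\zeta<10.9$, and Ref. [7] reports stable hopping at $\zeta=8$. The dimer orbits constructed here have small modulation depth, and we have not determined their stability. A proof of the sequence of folds that joins them to the large stable dimer orbits of Ref. [7] remains open.
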